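\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of convergence for symmetric\\ continuum opinion dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hendrickx and Olshevsky proved that the distribution of opinions in a continuum of agents converges whenever the interactions are symmetric. We give an elementary proof of this theorem under the same hypotheses. The total amount by which opinions fall short of a fixed level can only decrease, and its difference quotients with respect to the level squeeze the distribution function. No moment theory, compactness, or approximation of test functions is needed. We also give short proofs of the three companion results of Hendrickx and Olshevsky: their two criteria for convergence of almost every agent, and the failure of such convergence in general, for which we exhibit a closed-form solution in which no agent converges.
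\end{abstract}

\noindent\textbf{Key words.} multiagent systems, opinion dynamics, consensus, convergence in distribution.

\smallskip
\noindent\textbf{AMS subject classifications.} 93D20, 91C20, 93A14.

\section{Introduction}

When the interactions in a multi-agent system depend on its state, it is rarely possible to say in advance which agents will stay in contact. Convergence theorems that need no information on connectivity are therefore valuable, and symmetry is the simplest hypothesis under which they are available. For finitely many agents, symmetric attraction forces every opinion to converge \cite{HT}. For a continuum of agents, convergence in distribution was first established for particular interaction rules \cite{BHT,CFT}, and then by Hendrickx and Olshevsky \cite{HO} for arbitrary bounded symmetric weights.

The purpose of this paper is to show that the theorem of \cite{HO} can be read directly from the distribution function of the opinions, using one identity and one pair of inequalities.

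\subsection{Model description}

The setting is that of \cite{HO}. Agents are indexed by $\alpha\in[0,1]$, and their opinions $x_t(\alpha)\in\R$ obey
\begin{equation}\label{model}
\dot x_t(\alpha)=\int_0^1 w_t(\alpha,\beta)\,\bigl(x_t(\beta)-x_t(\alpha)\bigr)\,d\beta ,
\end{equation}
where $w_t(\alpha,\beta)$ abbreviates $w(t,\alpha,\beta,x_t(\alpha),x_t(\beta))$. The weights are measurable in $(t,\alpha,\beta)$ and satisfy $0\le w_t(\alpha,\beta)\le W$ for a constant $W$. They are \emph{symmetric} if $w_t(\alpha,\beta)=w_t(\beta,\alpha)$. A standard example is the bounded confidence rule $w_t(\alpha,\beta)=\one_{|x_t(\alpha)-x_t(\beta)|<r}$, which goes back to \cite{HK}.

A \emph{solution} is a function $x$ that is measurable in $\alpha$, absolutely continuous in $t$ on bounded intervals, and bounded on $[0,T]\times[0,1]$ for every $T$, such that $x_0(\alpha)\in[0,1]$ and, for each $\alpha$, Eq.~\eqref{model} holds at almost every $t$. Such a function is jointly measurable. All statements below concern a given solution, so existence and uniqueness play no role. Note that $1-x$ is a solution as well, with the same $w_t(\alpha,\beta)$.

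\subsection{Main results}

With $\Leb$ denoting Lebesgue measure, the distribution of the opinions at time $t$ and its distribution function are
\[
\mu_t(B)=\Leb\{\alpha: x_t(\alpha)\in B\},\qquad F_t(c)=\Leb\{\alpha: x_t(\alpha)\le c\}.
\]
We use two textbook facts about this notation \cite[Sections 12, 25 and 29]{Bil}. First, a nondecreasing right-continuous function $F$ with limits $0$ at $-\infty$ and $1$ at $+\infty$ is the distribution function of a probability measure $\mu$. Second, \emph{convergence in distribution} of $\mu_t$ to $\mu$ has three equivalent definitions: $F_t(c)\to F(c)$ at every continuity point $c$ of $F$; $\int\eta\,d\mu_t\to\int\eta\,d\mu$ for every bounded continuous $\eta$; and $\mu_t(B)\to\mu(B)$ for every Borel set $B$ with $\mu(\partial B)=0$. It implies $\mu(I)\le\liminf_t\mu_t(I)$ for every open set $I$.

Our main object is the following result, which is Theorem 1.1 of \cite{HO}.

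\begin{theorem}\label{thm:dist}
If the weights are symmetric, then for every solution of \eqref{model} the measures $\mu_t$ converge in distribution, as $t\to\infty$, to a probability measure $\mu_\infty$ on $[0,1]$.
\end{theorem}

The proof in \cite{HO} confines the opinions to $[0,1]$ by a Gronwall argument and shows that differentiable convex functions are Lyapunov functions. It then obtains $\mu_\infty$ from Hausdorff's solution of the moment problem, and concludes with the uniqueness and convergence theorems of the method of moments. Convex functions and moments had been used for the Deffuant model in \cite{GGL}. A second approach, developed for related models in \cite{CFT} and \cite[Proposition 6]{CF}, relies on the decay of the second moment and on smooth test functions. Either approach can be applied to \eqref{model} without Hausdorff's theorem, but a separate step is still needed to pass from the test functions to a limiting measure: weak compactness together with a density theorem, or L\'evy's continuity theorem. In our proof this step is replaced by the inequalities \eqref{squeeze} below, and the limit is given by a formula. The Gronwall argument also disappears.

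The closest earlier argument is that of Blondel, Hendrickx and Tsitsiklis \cite{BHT}. For the bounded confidence rule, they observe that the interactions among the $k$ lowest agents cancel, so that the sum of their opinions is nondecreasing, and they carry this over to a continuum whose opinions stay sorted. We use the same cancellation, but we cut the population at a fixed \emph{opinion} instead of a fixed \emph{rank}. Agents may then overtake one another freely, and nothing has to be sorted. The resulting Lyapunov functions are the classical test functions of majorization \cite{HLP} and of one-dimensional potential theory \cite{Cha}. Their monotonicity is a nonsmooth case of the convexity principle in \cite[Lemma 2.3]{HO}, which we prove directly. The squeeze is the familiar device for differentiating a limit of convex functions \cite[Section 24]{Roc}. What we contribute is the observation that these two elementary steps are the whole proof.

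The remaining three theorems of \cite{HO} concern individual agents, and they too have short proofs. The first is stated here in a slightly stronger form than in \cite{HO}, where a set of agents of positive measure fails to converge.

\begin{theorem}\label{thm:counter}
There are symmetric weights with values in $\{0,1\}$, and a solution of \eqref{model} with values in $[0,1]$, such that $x_t(\alpha)$ converges for no $\alpha$.
\end{theorem}

\begin{theorem}\label{thm:clusters}
Let the weights be symmetric, and suppose that there are $r,\Delta>0$ such that $w_t(\alpha,\beta)\ge\Delta$ whenever $|x_t(\alpha)-x_t(\beta)|\le r$. Then there is a finite set $S\subset[0,1]$, whose points are at least $r$ apart, such that $x_t(\alpha)$ converges to a point of $S$ for almost every $\alpha$.
\end{theorem}

\begin{theorem}\label{thm:lip}
Let the weights be symmetric and of the form $w_t(\alpha,\beta)=\tilde w(t,x_t(\alpha),x_t(\beta))$, where $|\tilde w(t,p,y)-\tilde w(t,p,z)|\le L|y-z|$ for all $t,p,y,z$. Then $x_t(\alpha)$ converges for almost every $\alpha$.
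\end{theorem}

\subsection*{Outline}

Section~\ref{sec:dist} contains the complete proof of Theorem~\ref{thm:dist}. The example for Theorem~\ref{thm:counter} is in Section~\ref{sec:counter}, and Theorems~\ref{thm:clusters} and~\ref{thm:lip} are derived in Section~\ref{sec:ae}. No result of \cite{HO} is assumed anywhere. The weights are symmetric from now on.

\section{Convergence in distribution}\label{sec:dist}

Write $y^+=\max(y,0)$. For a level $c\in\R$, consider the total shortfall of the opinions below $c$,
\[
V_t(c)=\int_0^1\bigl(c-x_t(\alpha)\bigr)^+\,d\alpha .
\]
The agents below the level can reduce their shortfall only through the pull of the others, and that pull is upward.

\begin{lemma}\label{lem:cut}
Fix $c\in\R$ and let $A_t=\{\alpha:x_t(\alpha)<c\}$. Then $V_t(c)=V_0(c)-\int_0^tJ_s(c)\,ds$, where
\[
J_s(c)=\int_{\alpha\in A_s}\int_{\beta\notin A_s}w_s(\alpha,\beta)\bigl(x_s(\beta)-x_s(\alpha)\bigr)\,d\beta\,d\alpha\ \ge 0 .
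\]
In particular, $V_t(c)$ is nonincreasing in $t$ and has a finite limit.
\end{lemma}

\begin{proof}
If $g$ is absolutely continuous, then so is $g^+$, and $(g^+)'=\one_{g>0}\,g'$ wherever both derivatives exist (at a zero of $g$, the function $g^+$ has a minimum). Apply this to $g(s)=c-x_s(\alpha)$ and integrate over $s\in[0,t]$ and $\alpha\in[0,1]$. The integrands are bounded, so \eqref{model} and Fubini's theorem give
\[
V_0(c)-V_t(c)=\int_0^t\int_{\alpha\in A_s}\int_0^1w_s(\alpha,\beta)\bigl(x_s(\beta)-x_s(\alpha)\bigr)\,d\beta\,d\alpha\,ds .
\]
The integrand changes sign when $\alpha$ and $\beta$ are exchanged, so $A_s\times A_s$ contributes zero. What remains is $J_s(c)$, in which $x_s(\alpha)<c\le x_s(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Let $a<b$. The function $y\mapsto[(b-y)^+-(a-y)^+]/(b-a)$ lies between $\one_{y\le a}$ and $\one_{y\le b}$. Putting $y=x_t(\alpha)$ and integrating over $\alpha$, we get
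\begin{equation}\label{squeeze}
F_t(a)\ \le\ \frac{V_t(b)-V_t(a)}{b-a}\ \le\ F_t(b).
\end{equation}
The middle term converges by Lemma~\ref{lem:cut}, so $\limsup_tF_t(a)\le\liminf_tF_t(b)$ whenever $a<b$. Hence the nondecreasing right-continuous function
\[
F(c)=\inf_{b>c}\ \liminf_{t\to\infty}F_t(b)
\]
satisfies
\[
F(c-)\ \le\ \liminf_{t\to\infty}F_t(c)\ \le\ \limsup_{t\to\infty}F_t(c)\ \le\ F(c),
\]
where the first inequality holds by the definition of $F$. Thus $F_t(c)\to F(c)$ wherever $F$ is continuous.

Finally, $V_t(0)\le V_0(0)=0$ shows that $x_t\ge0$ almost everywhere, and the same holds for $1-x_t$. So every $F_t$, and therefore $F$, equals $0$ on $(-\infty,0)$ and $1$ on $[1,\infty)$. That is, $F$ is the distribution function of a probability measure $\mu_\infty$ on $[0,1]$.
\end{proof}

\section{Absence of convergence}\label{sec:counter}

\subsection{Proof sketch}

The mechanism is the one discovered in \cite{HO}. Interactions of range $\epsilon$ between agents moving in opposite directions produce speeds of order $\epsilon^2$, while shrinking the profile only at a rate of order $\epsilon^3$. If $\int\epsilon^2\,dt=\infty$ and $\int\epsilon^3\,dt<\infty$, the agents circulate forever. In \cite{HO} the agents move back and forth at uniform speed, and two extra clusters with specially chosen weights are needed near the turning points. We instead let the opinions be the projection of a rotating circle, which has no turning points to treat.

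\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\epsilon(t)=(1+t)^{-1/2}$, and define $\rho$ and $\theta$ by $\rho(0)=1/2$, $\theta(0)=0$ and
\[
\dot\rho=-\frac{\epsilon-\sin\epsilon}{2\pi}\,\rho,\qquad \dot\theta=\frac{1-\cos\epsilon}{2\pi}.
\]
With $\varphi_t(\alpha)=2\pi\alpha-\theta(t)$, set
\[
x_t(\alpha)=\tfrac12+\rho(t)\cos\varphi_t(\alpha),\qquad
w_t(\alpha,\beta)=\one_{\varphi_t(\alpha)+\varphi_t(\beta)\,\in\,[0,\epsilon(t)]+2\pi\mathbb Z}\,.
\]
These weights are symmetric. Fix $t$ and $\alpha$, and write $\varphi=\varphi_t(\alpha)$. As $\beta$ ranges over $[0,1]$, the angle $u=\varphi+\varphi_t(\beta)$ covers the circle once. The right-hand side of \eqref{model} is therefore
\begin{align*}
\frac{\rho}{2\pi}\int_0^\epsilon\bigl(\cos(u-\varphi)-\cos\varphi\bigr)\,du
&=\frac{\rho}{2\pi}\bigl[(\sin\epsilon-\epsilon)\cos\varphi+(1-\cos\epsilon)\sin\varphi\bigr]\\
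&=\dot\rho\cos\varphi+\rho\,\dot\theta\sin\varphi\ =\ \dot x_t(\alpha),
\end{align*}
so $x$ is a solution. Since $0\le\epsilon-\sin\epsilon\le\epsilon^3/6$, the radius $\rho$ decreases to a limit $\rho_\infty>0$, and $x$ stays in $[0,1]$. Since $1-\cos\epsilon\ge\epsilon^2/3$, the angle $\theta$ increases to infinity. Every opinion thus has upper limit $\frac12+\rho_\infty$ and lower limit $\frac12-\rho_\infty$.
\end{proof}

\begin{remark}
For opinions in $\R^q$ with scalar or diagonal weights, Theorem~\ref{thm:dist} applies to each coordinate, as noted in \cite{HO}. With diagonal weights this does not extend to the joint distribution. Indeed, take the solution above as the first coordinate, and $\frac12+\frac12\cos2\pi\alpha$, with zero weights, as the second. Their covariance $\frac14\rho(t)\cos\theta(t)$ has no limit.
\end{remark}

\section{Convergence for almost all agents}\label{sec:ae}

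Let $G$ be the set of agents whose opinion lies in $[0,1]$ at all rational times, and hence at all times. We saw in Section~\ref{sec:dist} that $\mu_t([0,1])=1$ for each $t$, so $\Leb(G)=1$. By \eqref{model}, the agents of $G$ move with speed at most $W$.

\subsection{Proof of Theorem~\ref{thm:clusters}}

Assume the hypotheses of Theorem~\ref{thm:clusters}, and let $S\subset[0,1]$ be the support of $\mu_\infty$. Lemma~\ref{lem:cut} bounds the total pull across any level, and this empties the surroundings of each point of $S$.

\begin{lemma}\label{lem:gap}
Let $z\in S$ and $0<|y-z|<r$. Then $y\notin S$, and for almost every $\alpha$ we have $x_t(\alpha)\ne y$ for all large $t$.
\end{lemma}

\begin{proof}
Replacing $x$ by $1-x$ if necessary, assume that $d=y-z>0$. Let $c=(y+z)/2$, and let $I_y$ and $I_z$ be the open intervals of radius $\delta=\min\{d/4,(r-d)/2\}$ around $y$ and $z$. They lie on opposite sides of $c$, and the distance from a point of one to a point of the other is between $d/2$ and $r$. Hence
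\[
J_t(c)\ \ge\ \frac{\Delta d}{2}\,\mu_t(I_z)\,\mu_t(I_y).
\]
Now $\int_0^\infty J_t(c)\,dt\le V_0(c)$ by Lemma~\ref{lem:cut}, while $\liminf_t\mu_t(I_z)\ge\mu_\infty(I_z)>0$. It follows that
\[
\int_0^\infty\mu_t(I_y)\,dt<\infty .
\]
In particular $\mu_\infty(I_y)\le\liminf_t\mu_t(I_y)=0$, so $y\notin S$. Moreover, by Tonelli's theorem, almost every agent spends a finite total time in $I_y$. An agent of $G$ that is at $y$ stays in $I_y$ for the next $\delta/W$ units of time, so almost no agent is at $y$ at arbitrarily large times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
By Lemma~\ref{lem:gap}, the points of $S$ are at least $r$ apart, so $S$ is finite. Fatou's lemma along integer times and Theorem~\ref{thm:dist} give
\[
\int_0^1\liminf_{n\to\infty}\operatorname{dist}(x_n(\alpha),S)\,d\alpha\ \le\ \int\operatorname{dist}(y,S)\,d\mu_\infty(y)=0 .
\]
So almost every trajectory has a limit point $z\in S$. If such a trajectory does not converge to $z$, then by continuity it passes, at arbitrarily large times, through some fixed rational $y$ with $0<|y-z|<r$. There are countably many pairs $(z,y)$, and by Lemma~\ref{lem:gap} each accounts for a null set of agents.
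\end{proof}

\subsection{Proof of Theorem~\ref{thm:lip}}

As in \cite{HO}, we first check that agents never exchange places. The passage from this fact to convergence, which occupies Appendix B of \cite{HO}, then reduces to a remark on nested sets.

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let $\alpha,\beta\in G$ and $D_t=x_t(\beta)-x_t(\alpha)$. For almost every $t$,
\[
\dot D_t=\int_0^1\Bigl[\bigl(w_t(\beta,\gamma)-w_t(\alpha,\gamma)\bigr)\bigl(x_t(\gamma)-x_t(\beta)\bigr)-w_t(\alpha,\gamma)\,D_t\Bigr]\,d\gamma .
\]
Symmetry and the Lipschitz condition give $|w_t(\beta,\gamma)-w_t(\alpha,\gamma)|\le L|D_t|$, so $|\dot D_t|\le(L+W)|D_t|$. By Gronwall's inequality, once $D_t$ vanishes it remains zero. Hence $D_t$ cannot take both signs.

Fix a continuity point $c$ of $F$, and let $B_t=\{\alpha\in G:x_t(\alpha)\le c\}$. Of any two of these sets, one contains the other, because agents $\alpha\in B_s\setminus B_t$ and $\beta\in B_t\setminus B_s$ would give $D_s>0>D_t$. Consequently, with $t$ ranging over the rationals larger than $T$,
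\[
\Leb\Bigl(\,\bigcup_tB_t\setminus\bigcap_tB_t\Bigr)=\sup_tF_t(c)-\inf_tF_t(c),
\]
which tends to $0$ as $T\to\infty$ by Theorem~\ref{thm:dist}. An agent of $G$ with $\liminf_tx_t(\alpha)<c<\limsup_tx_t(\alpha)$ belongs to the set on the left for every $T$, so such agents form a null set. Letting $c$ run through a countable dense set of continuity points of $F$ completes the proof.
\end{proof}

\section{Conclusion}

Convergence in distribution for symmetric continuum opinion dynamics follows from the monotonicity of the shortfall $V_t(c)$ and from the fact that $F_t$ is its slope in $c$. The rate $J_t(c)$ at which the shortfall decreases also explains the formation of clusters when nearby agents interact. The question raised in \cite{HO}, of characterizing the weights for which almost every agent converges, is not settled here. The explicit solution of Section~\ref{sec:counter} may serve as a test case for it.

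\end{document}
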